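\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
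\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}

\begin{document}

\title[Vanishing of Frobenius Betti numbers]{Sharp vanishing criteria for Frobenius Betti numbers and syzygies of finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a local ring of prime characteristic and dimension $d\gs1$, and let $M$ be an $R$-module of finite length. We characterize the vanishing of $d$, and of $d-1$, consecutive Frobenius Betti numbers $\beta^F_i(M,R)$ in terms of the minimal free resolution of $M$. We deduce that $d+1-\min\{\depth R,2\}$ consecutive zeros force $M$ to have finite projective dimension. Each of the three resulting bounds is optimal in every dimension. We also construct, over any field and for every even $i>d$, a $d$-dimensional local ring and a module of finite length whose $i$-th syzygy is nonzero and has finite length. This answers a question of De Stefani, Huneke and N\'u\~nez-Betancourt in the negative.
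\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Let $(R,\m,K)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\gs1$, and let $M$ be an $R$-module of finite length with minimal free resolution $(G_\bullet,\varphi_\bullet)$. For $q=p^e$, raising the entries of all the $\varphi_j$ to the $q$-th power gives a complex $G^{[q]}_\bullet$. The \emph{Frobenius Betti numbers} of $M$ are the limits
\[
\beta^F_i(M,R)=\lim_{q\to\infty}\frac{\lambda(H_i(G_\bullet^{[q]}))}{q^d},
\]
where $\lambda$ denotes length. For $i=0$ this is the Hilbert-Kunz multiplicity. If $\pd_R(M)<\infty$, then $\beta_i^F(M,R)=0$ for all $i\gs1$, by a theorem of Peskine and Szpiro \cite{PS}. De Stefani, Huneke and N\'u\~nez-Betancourt asked for a converse.

\begin{question}[{\cite[Question 1.1]{DHN}}]\label{Q1}
How much vanishing of the numbers $\beta^F_i(M,R)$ is needed to conclude that $\pd_R(M)<\infty$?
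\end{question}

A single zero is enough if $R$ is a complete intersection \cite[Corollary 2.5]{Mil}, or if $M=K$ \cite[Corollary 3.2]{AL}. The main theorem of \cite{DHN} treats rings of dimension one, where $\beta_i^F(M,R)=0$ precisely when the syzygy $\Omega_{i+1}(M)$ has finite length \cite[Theorem 4.7]{DHN}. The strongest results we know in higher dimension are due to Aberbach and Sarkar. They prove that $d+1$ consecutive zeros always suffice. For formally equidimensional rings, they show that $d$ consecutive zeros produce a syzygy of finite length, and so suffice when the depth is positive \cite[Corollary 3.3, Lemma 3.5, Theorem 3.7 and Corollary 3.8]{AS}. They ask under which conditions on a Cohen-Macaulay ring fewer than $d$ zeros are enough \cite[Question 3.10]{AS}.

In Section \ref{SecVan} we extend the one-dimensional characterization to every local ring, and we also characterize runs of $d-1$ zeros.

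\begin{theorem*}(see Theorems \ref{ThmD} and \ref{ThmDminus})
Let $R$, $M$ and $G_\bullet$ be as above, and let $i\gs1$.
\begin{enumerate}[(a)]
\item We have $\beta^F_j(M,R)=0$ for $i\ls j\ls i+d-1$ if and only if $\Omega_{i+d}(M)$ has finite length.
\item Let $d\gs2$. We have $\beta^F_j(M,R)=0$ for $i\ls j\ls i+d-2$ if and only if, for every $d$-dimensional domain $D=\widehat R/\p$, some set of columns of $\varphi_{i+d-1}\otimes D$ is a basis of its image on the whole punctured spectrum of $D$.
\end{enumerate}
\end{theorem*}

Part (b) leads to the following answer to Question \ref{Q1}.

\begin{theorem*}(see Theorem \ref{ThmPd} and Propositions \ref{PropSharp} and \ref{PropGor})
Set
\[
\nu=\begin{cases} d+1&\text{if }\depth R=0,\\ d&\text{if }\depth R=1,\\ d-1&\text{if }\depth R\gs2.\end{cases}
\]
If $\beta_j^F(M,R)=0$ for $\nu$ consecutive positive values of $j$, then $\pd_R(M)<\infty$. In each of the three cases, and for all $p$ and $d$, this is false for $\nu-1$ in place of $\nu$. In the third case it is false even for Gorenstein isolated singularities.
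\end{theorem*}

The bound $d+1$ is that of \cite{AS}, and so is the bound $d$ for formally equidimensional rings. The bound $d-1$ is new already for Cohen-Macaulay rings. For instance, one zero suffices over every two-dimensional Cohen-Macaulay ring, but not over every three-dimensional Gorenstein ring.

By part (a) of the first theorem, the optimality of $d+1$ depends on the existence of nonzero syzygies of finite length. These are the subject of a second question, which makes sense in any characteristic.

\begin{question}[{\cite[Question 1.2]{DHN}}]\label{Q2}
Suppose that $\lambda(M)<\infty$ and $\pd_R(M)=\infty$. Is $\lambda(\Omega_i(M))=\infty$ for every $i>d+1$?
\end{question}

The answer is positive for Buchsbaum rings \cite{DHN,Asg}, and for rings whose socle is large compared with $H^0_\m(R)$ \cite{AS}. A nonzero $\Omega_i(M)$ has infinite length if $1\ls i\ls d$ \cite[Lemma 4.2]{Asg}, or if $i=3$ and $d\ls2$ \cite{DHN,AS}. Aberbach and Sarkar raise the possibility that for $d\gs2$ no nonzero syzygy of $M$ has finite length. In Section \ref{SecSyz} we show that the answer to Question \ref{Q2} is negative in every dimension.

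\begin{theorem*}(see Theorem \ref{ThmSyz})
Let $K$ be any field, let $d\gs1$, and let $0=i_0<i_1<\dots<i_h$ be even integers with $h\gs 1$ and $i_l-i_{l-1}>d$ for all $l$. There exist a $d$-dimensional complete local $K$-algebra $R$ and an $R$-module $M$ of finite length and infinite projective dimension such that $\Omega_{i_1}(M),\dots,\Omega_{i_h}(M)$ all have finite length.
\end{theorem*}

The condition on the gaps is necessary, by \cite[Lemma 4.2]{Asg}. We do not know whether a nonzero syzygy of odd index can have finite length. We prove that this is impossible over graded rings of odd dimension (see Proposition \ref{PropParity}).

\section{Notation and background}\label{SecNot}

Throughout, $(R,\m,K)$ is a Noetherian local ring of dimension $d\gs1$ with punctured spectrum $U$, and $M$ is an $R$-module of finite length. We fix a minimal free resolution $(G_\bullet,\varphi_\bullet)$ of $M$ and a basis of each $G_j$. For $n\gs1$ we set
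\[
\Omega_n=\Omega_n(M)=\IM(\varphi_n),\qquad r_n=\sum_{j<n}(-1)^{n-1-j}\rk(G_j).
\]
The complex $G_\bullet$ is split exact at each point of $U$. Hence $\Omega_n$ is locally free of constant rank $r_n$ on $U$, and its formation commutes with base change there. As noted in \cite{Asg}, it follows that
\begin{equation}\label{EqRank}
\lambda(\Omega_n)<\infty\iff r_n=0.
\end{equation}

Suppose now that $R$ has characteristic $p>0$. For a finitely generated $\widehat R$-module $N$ we put
\[
\beta^F_j(M,N)=\lim_{q\to\infty}\lambda(H_j(G^{[q]}_\bullet\otimes_RN))/q^d.
\]
This agrees with the definition in \cite{DHN} when $R$ is $F$-finite, which we do not assume. Let $\Lambda$ be the set of primes $\p$ of $\widehat R$ with $\dim\widehat R/\p=d$. By \cite[Proposition 1]{Sei} (see also \cite[Proposition 3.6]{DHN}), the limit exists and
\begin{equation}\label{EqAdd}
\beta^F_j(M,N)=\sum_{\p\in\Lambda}\lambda(N_\p)\,\beta^F_j(M,\widehat R/\p).
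\end{equation}

If $D$ is a complete local domain of characteristic $p$, then $D$ has a test element \cite{HH94}, and its absolute integral closure $D^+$ is a big Cohen-Macaulay algebra \cite{HH92}. We use tight closure only through the following result of Aberbach and Li.

\begin{lemma}\label{LemAL}
Let $D=\widehat R/\p$ with $\p\in\Lambda$, and let $j\gs1$. Consider the conditions:
\begin{enumerate}[(a)]
\item $\Tor_j^R(M,D^+)=0$.
\item Some nonzero $c\in D$ annihilates $H_j(G_\bullet^{[q]}\otimes D)$ for all $q$.
\item $\beta_j^F(M,D)=0$.
\end{enumerate}
Then (a) $\Rightarrow$ (b) $\Leftrightarrow$ (c).
\end{lemma}
\begin{proof}
By \cite[Lemma 2.1 and Proposition 2.6]{AL}, each of (b) and (c) says that $G_\bullet\otimes D$ has stably phantom homology at the $j$-th spot. For the first implication we argue as in \cite[Corollary 3.5]{AL}. If $v$ is a $j$-cycle of $G^{[q]}_\bullet\otimes D$, then $v^{1/q}$ is a cycle of $G_\bullet\otimes D^+$, hence a boundary. So $v$ becomes a boundary over a finite extension of $D$, and any test element multiplies it into a boundary over $D$.
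\end{proof}

\section{Consecutive vanishing and projective dimension}\label{SecVan}

In this section $R$ has characteristic $p>0$.

\begin{definition}
Let $D=\widehat R/\p$ with $\p\in\Lambda$. Let $J$ be a set of $r_n$ basis elements of $G_n$, and let $G_J$ be their span. We call $J$ a \emph{frame for $\varphi_n$ over $D$} if $G_J\otimes D_\q\to\IM(\varphi_n\otimes D_\q)$ is an isomorphism for every non-maximal prime $\q$ of $D$.
\end{definition}

\begin{lemma}\label{LemFrame}
If $\varphi_n$ has a frame over $D$, then $\Tor_j^R(M,D^+)=0$ for $n-d<j<n$. If $r_{n+1}=0$, then $\Tor_j^R(M,D^+)=0$ for $n-d<j\ls n$.
\end{lemma}
\begin{proof}
Let $J$ be a frame and let $G'$ be the subcomplex $0\to G_J\to G_{n-1}\to\dots\to G_0\to0$. Then $G'\otimes D$ becomes split exact after inverting any element of the maximal ideal. Tensoring with the \v{C}ech complex on a system of parameters, and using that $D^+$ is big Cohen-Macaulay, we get
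\[
H_j(G'\otimes D^+)\cong H_{j+d}(G'\otimes H^d_\m(D^+))=0\quad\text{for }j>n-d.
\]
The left side surjects onto $\Tor_j^R(M,D^+)$ for $j<n$. If $r_{n+1}=0$, then the whole basis of $G_n$ is a frame, and we have a surjection for $j=n$ as well.
\end{proof}

For the converse, we find a frame on a curve and show that it remains one on the whole punctured spectrum. The first step is to lift cycles from the curve. Cutting down while keeping a uniform annihilator nonzero is also the method of \cite{AS}.

\begin{lemma}\label{LemLift}
Let $D=\widehat R/\p$ with $\p\in\Lambda$, and let $n\gs d$. Suppose that $0\ne c\in D$ annihilates $H_j(G^{[q]}_\bullet\otimes D)$ for $n-d<j<n$ and all $q$. Then there are a prime $P$ of $D$ with $\dim D/P=1$ and $c\notin P$, and an element $w\in D\smallsetminus P$, with the following property. For every $q$ and every $n$-cycle $v$ of $G_\bullet^{[q]}\otimes D/P$, the element $wv$ lifts to a cycle of $G_\bullet^{[q]}\otimes D$.
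\end{lemma}
\begin{proof}
Choose a nonzero nonunit $f$ such that $D_f$ is regular, and let $P$ be maximal among the primes not containing $cf$. Then $\dim D/P=1$, and $D_P$ is regular of dimension $d-1$. Let $x_1,\dots,x_{d-1}\in P$ generate $PD_P$, and let $D_s$ be the image of $D$ in $D_P/(x_1,\dots,x_s)$. These are domains, with $D_0=D$ and $D_{d-1}=D/P$. For $1\ls s\ls d-1$ we have exact sequences
\[
0\to D_{s-1}\xrightarrow{x_s}D_{s-1}\to D_{s-1}/(x_s)\to0,\qquad
0\to N_s\to D_{s-1}/(x_s)\to D_s\to0,
\]
where $(N_s)_P=0$.

Write $H_j(L)$ for the family of modules $H_j(G^{[q]}_\bullet\otimes L)$, indexed by $q$. Call a family \emph{negligible} if one element of $D\smallsetminus P$ annihilates all of its members. This property passes to subquotients and extensions, and each $H_j(N_s)$ has it. The long exact sequences therefore show that, if $H_{j-1}(D_{s-1})$ is negligible, then so is the cokernel of $H_j(D_{s-1})\to H_j(D_s)$.

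By induction on $s$, the family $H_j(D_s)$ is negligible for $n-d+s<j<n$. In particular, $H_{n-1}(D_{s-1})$ is negligible for $1\ls s\ls d-1$. Thus each map $H_n(D_{s-1})\to H_n(D_s)$ has negligible cokernel, and so does the composite $H_n(D)\to H_n(D/P)$. Since boundaries lift, we may take for $w$ any element outside $P$ that annihilates this last cokernel.
\end{proof}

\begin{proposition}\label{PropKey}
Under the hypotheses of Lemma \ref{LemLift}, the map $\varphi_n$ has a frame over $D$. If $c$ also annihilates $H_n(G^{[q]}_\bullet\otimes D)$ for all $q$, then $r_{n+1}=0$.
\end{proposition}
\begin{proof}
We work over $D$, and write $\m$ for its maximal ideal. Let $P$ and $w$ be as in Lemma \ref{LemLift}. The normalization $V$ of $D/P$ is a DVR that is finite over $D/P$. Choose $\gamma\in D\smallsetminus P$ with $\gamma V\subseteq D/P$. The image of $\varphi_n\otimes V$ is free of rank $r_n$. By Nakayama's lemma, it is generated by the images of a set $J$ of $r_n$ basis elements. The number of remaining basis elements is $s=r_{n+1}$. For each such element $g$, there are $u_{gh}\in V$ such that $g-\sum_{h\in J}u_{gh}h$ is a cycle of $G_\bullet\otimes V$. Then
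\[
\gamma\Big(g-\sum_{h\in J}u_{gh}^q\,h\Big)
\]
is a cycle of $G^{[q]}_\bullet\otimes D/P$. Its product with $w$ lifts to a cycle $v_{g,q}$ of $G_\bullet^{[q]}\otimes D$.

Let $\pi\colon G_n\to G_n/G_J$ be the projection, and let $\Delta_q\in D$ be the determinant of the $s$ vectors $\pi(v_{g,q})$. Then $\Delta_q\equiv(w\gamma)^s$ modulo $P$. By Krull's intersection theorem in $D/P$, there is an integer $N$ such that
\begin{equation}\label{EqOrder}
c^s\Delta_q\notin\m^N\quad\text{for all }q.
\end{equation}

Suppose that $J$ fails to be a frame at a prime $\q\neq\m$. The map $G_J\otimes D_\q\to\IM(\varphi_n\otimes D_\q)$ is between free modules of the same rank, so it is not surjective. Since $G_\bullet\otimes D_\q$ is exact, $\pi\varphi_{n+1}$ is not surjective at $\q$ either. Hence $s>0$ and the $s\times s$ minors of $\pi\varphi_{n+1}$ lie in $\q$. Those of $\pi\varphi_{n+1}^{[q]}$ are their $q$-th powers. Since $G^{[q]}_\bullet\otimes D_\q$ is exact, each $v_{g,q}$ is a boundary over $D_\q$. Therefore
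\[
\Delta_q\in\q^qD_\q\cap D=\q^{(q)}.
\]
The symbolic powers of $\q$ intersect in zero and $D$ is complete. By Chevalley's lemma \cite[Lemma 7]{Che}, we have $\q^{(q)}\subseteq\m^N$ for $q\gg0$. This contradicts \eqref{EqOrder}, so $J$ is a frame.

Finally, if $c$ annihilates the $n$-th homology, then $cv_{g,q}\in\IM(\varphi_{n+1}^{[q]}\otimes D)$ has all of its coordinates in $\m^q$. If $s>0$, this gives $c^s\Delta_q\in\m^q$ for all $q$, which again contradicts \eqref{EqOrder}.
\end{proof}

For $d=1$, the equivalence of (i) and (iii) below is contained in \cite[Theorem 4.7]{DHN}. For formally equidimensional rings, (iii) $\Rightarrow$ (i) is proved in \cite{AS}.

\begin{theorem}\label{ThmD}
Let $R$ be a local ring of characteristic $p>0$ and dimension $d\gs1$, let $M$ be an $R$-module of finite length, and let $i\gs1$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\IM(\varphi_{i+d})\subseteq H^0_\m(G_{i+d-1})$, that is, $\Omega_{i+d}(M)$ has finite length.
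\item $\Tor^R_j(M,(\widehat R/\p)^+)=0$ for $i\ls j\ls i+d-1$ and all $\p\in\Lambda$.
\item $\beta^F_j(M,R)=0$ for $i\ls j\ls i+d-1$.
\item There is $\p\in\Lambda$ such that $\beta^F_j(M,\widehat R/\p)=0$ for $i\ls j\ls i+d-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=i+d-1$. By \eqref{EqRank}, condition (i) means that $r_{n+1}=0$. It implies (ii) by Lemma \ref{LemFrame}. Lemma \ref{LemAL} and \eqref{EqAdd} give (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv). If (iv) holds, let $c$ be the product of the elements that Lemma \ref{LemAL} provides for $j=i,\dots,n$. Then $r_{n+1}=0$ by Proposition \ref{PropKey}.
\end{proof}

\begin{theorem}\label{ThmDminus}
In the situation of Theorem \ref{ThmD}, suppose that $d\gs2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\varphi_{i+d-1}$ has a frame over $\widehat R/\p$ for each $\p\in\Lambda$.
\item $\Tor^R_j(M,(\widehat R/\p)^+)=0$ for $i\ls j\ls i+d-2$ and all $\p\in\Lambda$.
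\item $\beta^F_j(M,R)=0$ for $i\ls j\ls i+d-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Again let $n=i+d-1$. Lemma \ref{LemFrame} gives (i) $\Rightarrow$ (ii), and Lemma \ref{LemAL} with \eqref{EqAdd} gives (ii) $\Rightarrow$ (iii). If (iii) holds, then by \eqref{EqAdd} and Lemma \ref{LemAL} the hypotheses of Lemma \ref{LemLift} hold for every $\p\in\Lambda$. Proposition \ref{PropKey} then gives (i).
\end{proof}

\begin{theorem}\label{ThmPd}
Let $R$ be a local ring of characteristic $p>0$ and dimension $d\gs1$, and set $\nu=d+1-\min\{\depth R,2\}$. Let $M$ be an $R$-module of finite length. If there is $i\gs1$ such that $\beta^F_j(M,R)=0$ for $i\ls j<i+\nu$, then $\pd_R(M)<\infty$.
\end{theorem}
\begin{proof}
We may assume that $R$ is complete. If $\depth R=0$, two applications of Theorem \ref{ThmD} give $\rk(G_{i+d})=r_{i+d}+r_{i+d+1}=0$. If $\depth R=1$, then $\Omega_{i+d}\subseteq H^0_\m(G_{i+d-1})=0$.

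Suppose that $\depth R\gs2$, so that $\Gamma(U,\cO_U)=R$. Let $n=i+d-1$ and $\p\in\Lambda$. By Theorem \ref{ThmDminus}, there is a frame $J$ for $\varphi_n$ over $R/\p$. On $U$, the exact sequence of vector bundles
\[
0\to\Omega_n\to G_{n-1}\to\dots\to G_0\to0
\]
trivializes the determinant of $\Omega_n$. Hence the determinant of $G_J\to\Omega_n$ on $U$ is an element $a\in R$; it is a multiplier in the sense of Buchsbaum and Eisenbud \cite{BE}. Since $J$ is a frame, $a$ lies in no non-maximal prime of $R/\p$. As $\dim R/\p\gs2$, the principal ideal theorem shows that $a$ is a unit.

Thus $G_J\to\Omega_n$ is an isomorphism on all of $U$. Its kernel has finite length, so it is zero. Its cokernel has finite length, and it vanishes because $H^0_\m(\Omega_n)=0=H^1_\m(G_J)$. So $\Omega_n$ is free.
\end{proof}

\section{Constructing syzygies of finite length}\label{SecSyz}

In this section $K$ is a field of any characteristic. An \emph{Artinian algebra} means a commutative Artinian local $K$-algebra with residue field $K$. Fix $n\gs1$. An \emph{$n$-complex} over a local ring is a complex $F_n\to\dots\to F_0$ of finite free modules whose matrices have entries in the maximal ideal. Its \emph{rank vector} is $(\rk F_0,\dots,\rk F_n)$, and we call it \emph{exact} if $H_j(F)=0$ for $0<j<n$.

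We need an exact $n$-complex with homology of finite length over a ring of dimension $d$ and depth zero. We first thicken a polynomial ring so that all of the unwanted homology is represented by socle elements. We then cancel this homology by attaching modules of finite length. The use of a finite length module over a generic complex is inspired by Heitmann's counterexample to the rigidity conjecture \cite{Hei}.

The modules to be attached come from the supernatural sheaves of Eisenbud and Schreyer \cite{ES}.

\begin{lemma}\label{LemTate}
Let $Z\subseteq\ZZ$ be finite and nonempty, and let $f(t)=\prod_{z\in Z}|t-z|$. Over some Artinian algebra there is a doubly infinite, minimal, exact complex of finite free modules whose ranks are a fixed positive multiple of the numbers $f(t)$, with $t\in\ZZ\smallsetminus Z$ taken in order.
\end{lemma}
\begin{proof}
Let $\cF=\boxtimes_{z\in Z}\,\cO(-z-1)$ on $(\mathbb P^1)^Z$, viewed as a sheaf on $\mathbb P^{c-1}$ by the Segre embedding. If $t\in Z$, then $\cF(t)$ has no cohomology. Otherwise its cohomology has dimension $f(t)$ and lies in degree $\iota(t)=\#\{z\in Z\mid z>t\}$. By \cite[Theorem 4.1]{EFS}, the Tate resolution of $\cF$ is a minimal exact complex $T$ of free modules over the exterior algebra $E=\bigwedge(\xi_1,\dots,\xi_c)$, with $\rk T^e=\sum_jh^j(\cF(e-j))$. Since $t\mapsto t+\iota(t)$ is an increasing bijection $\ZZ\smallsetminus Z\to\ZZ$, these ranks are the numbers $f(t)$ in order. Replacing $Z$ by $-Z$ reverses the order, so either direction is available.

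It remains to pass to a commutative ring. Let $B=K[\varepsilon_1,\dots,\varepsilon_c]/(\varepsilon_1^2,\dots,\varepsilon_c^2)$. Choose $\gamma_1,\dots,\gamma_c\in \mathrm{GL}_N(K)$ with $\gamma_a\gamma_b=-\gamma_b\gamma_a$ for $a\ne b$. For example, use the regular representation of the algebra with these relations and $\gamma_a^2=1$. Let $\xi_a$ act on $B^N$ by $\varepsilon_a\gamma_a$. This makes $B^N$ a free $E$-module, because $\xi_I\otimes v\mapsto\varepsilon_I\gamma_Iv$ defines a bijection $E\otimes_KK^N\to B^N$. Hence $T\otimes_EB^N$ is a minimal exact complex of free $B$-modules, with ranks $N$ times those of $T$.
\end{proof}

The second limit in the next proof is borrowed from the work of Berkesch, Erman, Kummini and Sam on Betti sequences over regular rings \cite{BEKS}.

\begin{lemma}\label{LemSeeds}
Let $b\in\NN^{n+1}$ satisfy $b_j=\rho_j+\rho_{j+1}$ for some positive real numbers $\rho_0,\dots,\rho_{n+1}$. There exist an Artinian algebra $B$, an integer $a\gs1$, and $n$-complexes $F^{(0)}$ and $F^{(j)}$, $2\ls j\ls n$, over $B$, all with rank vector $ab$, such that:
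\begin{enumerate}[(i)]
\item $F^{(0)}$ is exact.
\item For $j\gs2$, the first basis element $g$ of $F^{(j)}_j$ is a cycle, and $H_l(F^{(j)})=0$ for $0<l<n$, $l\neq j$. If $j<n$, the class of $g$ is a $K$-basis of $H_j(F^{(j)})$.
\end{enumerate}
Moreover, $a$ can be replaced by any positive multiple without changing $B$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of rank vectors of exact $n$-complexes over Artinian algebras. Let $e_0,\dots,e_n$ be the standard basis of $\ZZ^{n+1}$, and put $e_{-1}=e_{n+1}=0$.

We first show that the closed convex cone $\mathcal C$ spanned by $\Sigma$ contains $b$ in its interior. Given integers $t_{-1}<t_0<\dots<t_{n+1}$ and $m\gg0$, apply Lemma \ref{LemTate} to $Z=\{-m,\dots,m\}\smallsetminus\{t_{-1},\dots,t_{n+1}\}$. It shows that $(f(t_0),\dots,f(t_n))\in\mathcal C$, where
\[
f(t_j)=\frac{(m+t_j)!\,(m-t_j)!}{\prod_{i\ne j}|t_j-t_i|}.
\]
Dividing by $(m!)^2$ and letting $m\to\infty$, we see that $\mathcal C$ contains the vector with coordinates $\prod_{i\neq j}|t_j-t_i|^{-1}$, $0\ls j\ls n$. Now fix $0\ls l\ls n+1$, let $t_l-t_{l-1}=1$, and let all other consecutive differences equal $L$. Multiply the vector by $L^{n+1}$ and let $L\to\infty$. The limit is a positive multiple of $e_{l-1}+e_l$. These $n+2$ vectors span $\mathbb R^{n+1}$, and $b=\sum_l\rho_l(e_{l-1}+e_l)$. So $b$ is interior to $\mathcal C$.

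Next, $\Sigma$ generates the group $\ZZ^{n+1}$. Indeed, the complete resolution of $K$ over $K[x,y]/(x^2,y^2)$ has ranks $\dots,3,2,1,1,2,3,\dots$. The segments $(1,\dots,n+1)$ and $(2,\dots,n+2)$ generate the kernel of the second difference map $\ZZ^{n+1}\to\ZZ^{n-1}$. Other segments map to $(1,0,\dots,0)$, $(1,1,0,\dots,0)$, \dots, $(0,\dots,0,1,1)$, which generate $\ZZ^{n-1}$.

We can therefore choose a finite set $\Sigma_0\subseteq\Sigma$ that generates $\ZZ^{n+1}$ and spans a cone with $b$ in its interior. Let $B$ be the tensor product of the corresponding Artinian algebras. By flat base change and direct sums, every element of the semigroup $\NN\Sigma_0$ is the rank vector of an exact $n$-complex over $B$.

Let $L^{(j)}$ be the minimal free resolution of $K$ over $B$, shifted to start in degree $j$ and cut off above degree $n$. Let $v_j$ be its rank vector. Each $v_j$ is a difference of elements of $\NN\Sigma_0$, so there is $\sigma\in\NN\Sigma_0$ with $\sigma-v_j\in\NN\Sigma_0$ for $2\ls j\ls n$. For $a'\gg0$, the integer vector $a'b-\sigma$ lies in the cone spanned by $\Sigma_0$. Hence $a''(a'b-\sigma)\in\NN\Sigma_0$ for some $a''\gs1$. With $a=a'a''$ we get $ab-\sigma\in\NN\Sigma_0$, and so $ab$ and all $ab-v_j$ lie in $\NN\Sigma_0$.

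Let $F^{(0)}$ be exact with rank vector $ab$. Let $F^{(j)}$ be the direct sum of $L^{(j)}$ and an exact $n$-complex with rank vector $ab-v_j$. For the last assertion, add copies of $F^{(0)}$ to every complex.
\end{proof}

For $b\in\NN^{n+1}$, let $X_j$ be a $b_{j-1}\times b_j$ matrix of variables of degree one, and set
\[
Q(b)=K[X_1,\dots,X_n]/(\text{entries of }X_1X_2,\dots,X_{n-1}X_n).
\]
The $X_j$ define the \emph{generic complex} $X_\bullet$, with terms $W_j\otimes_K Q(b)$ where $W_j=K^{b_j}$. We need its exactness in low degrees. The proof is a standard computation on a desingularization; compare \cite{PW}.

\begin{lemma}\label{LemGeneric}
Let $s\gs1$, and suppose that $b_j=\rho_j+\rho_{j+1}$ for integers $\rho_0,\dots,\rho_{n+1}>s$. If $0<j<n$ and $t<s$, then every cycle of $X_\bullet$ in $W_j\otimes Q(b)_t$ is a boundary.
\end{lemma}
\begin{proof}
We may assume that $K$ is algebraically closed. Let $Q'$ be the quotient of $Q(b)$ by the minors of size $\rho_l+1$ of $X_l$, for all $l$. It agrees with $Q(b)$ in degrees at most $s$. By De Concini and Strickland \cite{DS}, it is a normal domain.

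Let $Y=\prod_{l=0}^n\mathrm{Gr}(\rho_{l+1},W_l)$, with tautological sequences $0\to\cR_l\to W_l\otimes\cO_Y\to\cQ_l\to0$. Here $\rk\cR_l=\rho_{l+1}$ and $\rk\cQ_l=\rho_l$. The total space of $\bigoplus_{l=1}^n\mathcal{H}om(\cQ_l,\cR_{l-1})$ maps properly to $\Spec Q'$, and isomorphically over the open set where each $X_l$ has rank $\rho_l$. By normality,
\[
Q'_t=H^0(Y,\cA_t),\qquad\text{where }\cA_t=\Sym^t\Big(\bigoplus_{l=1}^n\cQ_l\otimes\cR_{l-1}^*\Big).
\]
The map $X_l$ is obtained by taking global sections of the composite
\[
W_l\otimes\cA_t\twoheadrightarrow\cQ_l\otimes\cA_t\hookrightarrow\cR_{l-1}\otimes\cA_{t+1}\hookrightarrow W_{l-1}\otimes\cA_{t+1}.
\]
The middle map is injective because it is locally a generic square matrix. So the cycles in $W_j\otimes Q'_t$ form the space $H^0(\cR_j\otimes\cA_t)$, and it suffices to prove that
\begin{equation}\label{EqCoh}
H^1(\cR_{j+1}\otimes\cA_{t-1})=0\qquad\text{and}\qquad h^0(\cQ_{j+1}\otimes\cA_{t-1})=h^0(\cR_j\otimes\cA_t).
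\end{equation}

Let $\Sch_\alpha$ denote the Schur functor of a partition $\alpha$, with $\Sch_{(t)}=\Sym^t$. By the Cauchy filtration \cite{ABW}, the bundle $\cA_t$ is filtered with factors
\[
\bigotimes_{l=0}^n\big(\Sch_{\alpha^l}\cQ_l\otimes \Sch_{\alpha^{l+1}}\cR_l^*\big),\qquad |\alpha^1|+\dots+|\alpha^n|=t,\quad\alpha^0=\alpha^{n+1}=\emptyset.
\]
Consider one Grassmannian, and partitions $\alpha,\beta$ with fewer than $\rho=\rk\cQ$ and $\rho'=\rk\cR$ parts, respectively. The bundle $\Sch_\alpha\cQ\otimes \Sch_\beta\cR^*$ is the derived direct image, from the full flag variety, of the line bundle with dominant weight
\[
[\alpha;\beta]=(\alpha_1,\dots,\alpha_\rho,-\beta_{\rho'},\dots,-\beta_1).
\]
The pullbacks of $\cQ$ and $\cR$ are filtered by line bundles whose weights are the first $\rho$, respectively the last $\rho'$, unit vectors. Add a unit vector to $[\alpha;\beta]$. If the resulting weight $\mu$ is dominant, its line bundle has only $H^0$, by Kempf vanishing \cite[II.4.5]{Jan}; call the dimension $w\mu$. Otherwise $\mu$ pairs to $-1$ with a simple coroot, and its line bundle has no cohomology \cite[II.5.4]{Jan}. Thus the two bundles below have no higher cohomology and, since $\alpha_\rho=\beta_{\rho'}=0$,
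\[
h^0(\cQ\otimes \Sch_\alpha\cQ\otimes \Sch_\beta\cR^*)=\sum_{\alpha^+}w[\alpha^+;\beta],\qquad
h^0(\cR\otimes \Sch_\alpha\cQ\otimes \Sch_\beta\cR^*)=\sum_{\beta^-}w[\alpha;\beta^-].
\]
Here $\alpha^+$ runs over the partitions obtained by adding a box to $\alpha$, and $\beta^-$ over those obtained by removing a box from $\beta$.

The K\"unneth formula now shows that the three bundles in \eqref{EqCoh} have no higher cohomology. It also shows that both dimensions in \eqref{EqCoh} equal
\[
\sum w[\alpha^j;\beta^-]\;w[\beta;\alpha^{j+2}]\prod_{l\ne j,j+1}w[\alpha^l;\alpha^{l+1}].
\]
The sum is over the partitions $\alpha^l$ with $1\ls l\ls n$, $l\neq j+1$, and the pairs $\beta^-\subset\beta$ differing by one box, subject to $|\beta|+\sum_{l\ne j+1}|\alpha^l|=t$.
\end{proof}

\begin{theorem}\label{ThmSyz}
Let $K$ be a field, let $d\gs1$, and let $0=i_0<i_1<\dots<i_h$ be even integers with $h\gs1$ and $i_l-i_{l-1}>d$ for all $l$. There exist a complete local $K$-algebra $(R,\m)$ of depth zero with $R/H^0_\m(R)\cong K[[y_1,\dots,y_d]]$, and an $R$-module $M$ of finite length and infinite projective dimension, such that for $1\ls i\ls i_h$,
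\[
\lambda(\Omega_i(M))<\infty\iff i\in\{i_1,\dots,i_h\}.
\]
\end{theorem}
\begin{proof}
\emph{Step 1: the ranks.} Let $n=i_h-1$ and $S=K[y_1,\dots,y_d]$. For $1\ls l\ls h$, take the Koszul complex on the sequence $y_1,\dots,y_d,0,\dots,0$ of length $i_l-i_{l-1}-1$, and place it in degrees $i_{l-1},\dots,i_l-1$. Let $C$ be the direct sum of these complexes. It is a sum of shifts of the Koszul complex on $y_1,\dots,y_d$. So $C$ is exact away from the origin, and every cycle with coordinates in $S_+$ is a boundary.

Let $\kappa_j$ be the rank of the $j$-th differential of $C$, for $0\ls j\ls n+1$. Then $\kappa_j=0$ exactly when $j\in\{i_0,\dots,i_h\}$. As these indices are even, all of the numbers $\rho_j=\kappa_j+(-1)^j/2$ are at least $1/2$. The rank vector $b$ of $C$ satisfies $b_j=\kappa_j+\kappa_{j+1}=\rho_j+\rho_{j+1}$.

Take $B$, $a$ and $F^{(j)}$ from Lemma \ref{LemSeeds}. Choose $s\gs2$ with $\m_B^s=0$. Keeping $B$ fixed, we enlarge $a$ so that it is even and $a>2s$. Then Lemma \ref{LemGeneric} applies to $Q=Q(ab)$, with the integers $a\rho_j$.

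\emph{Step 2: moving the homology into the socle.} The complex $C^{\oplus a}$ defines a graded surjection $Q\to S$. Let $I$ be its kernel. We have $I_1\neq0$, because $Q$ has more than $d$ variables. Set
\[
A=Q/I_{>s},\qquad T=I_s\subseteq A,
\]
so that $A_+T=0$. We claim that, for $0<j<n$, every $j$-cycle of $X_\bullet\otimes A$ is homologous to an element of $W_j\otimes T$.

It is enough to consider a cycle $z\in W_j\otimes A_t$. If $t<s$, then $z$ is a cycle over $Q$, hence a boundary by Lemma \ref{LemGeneric}. If $t\gs s$, then the image of $z$ in $C^{\oplus a}$ is a boundary. After subtracting a boundary, $z$ has its coordinates in $(I/I_{>s})_t$. This space is $T$ for $t=s$ and zero for $t>s$, which proves the claim.

Thus we can choose finitely many cycles $z_\alpha\in W_{j_\alpha-1}\otimes T$, with $2\ls j_\alpha\ls n$, whose classes form a $K$-basis of $\bigoplus_{0<j<n}H_j(X_\bullet\otimes A)$.

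\emph{Step 3: the ring.} Let $N_\alpha$ be a copy of $B$, with identity $1_\alpha$. Make it a $Q$-module in such a way that $X_\bullet\otimes N_\alpha=F^{(j_\alpha)}$, and let $N=\bigoplus_\alpha N_\alpha$. For each variable $x$ of $Q$, define a $K$-linear map $\theta_x\colon N\to T$ that vanishes on every $\m_BN_\alpha$ by
\[
\theta_x(1_\alpha)=\begin{cases}\text{the $l$-th coordinate of }z_\alpha&\text{if $x$ is the $(l,1)$ entry of }X_{j_\alpha},\\0&\text{if $x$ is not in the first column of }X_{j_\alpha}.\end{cases}
\]
Let $x$ act on $\widetilde N=T\oplus N$ by $x(\tau,u)=(\theta_x(u),xu)$. Since $xN_\alpha\subseteq\m_BN_\alpha$, any two variables satisfy $x'(x(\tau,u))=(0,x'xu)$. Hence these operators commute and satisfy the quadratic relations of $Q$. The resulting $Q$-module $\widetilde N$ is annihilated by $Q_{\gs s}$. It is therefore an $A$-module with $T\widetilde N=0$.

In the trivial extension $A\ltimes\widetilde N$, both copies of $T$ are annihilated by $A_+\oplus\widetilde N$. We identify them, setting
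\[
R'=(A\ltimes\widetilde N)/\{(\tau,-\tau)\mid\tau\in T\}.
\]
There is an exact sequence of $A$-modules $0\to A\to R'\to N\to0$.

\emph{Step 4: exactness.} Consider the connecting maps
\[
\delta_j\colon H_j(X_\bullet\otimes N)\to H_{j-1}(X_\bullet\otimes A).
\]
If $g$ is the first basis element of $W_{j_\alpha}$, then $g\otimes1_\alpha$ is a cycle, and by construction $\delta_{j_\alpha}[g\otimes1_\alpha]=[z_\alpha]$. For $0<j<n$, the classes $[g\otimes 1_\alpha]$ with $j_\alpha=j$ form a basis of $H_j(X_\bullet\otimes N)$, by Lemma \ref{LemSeeds}. Hence $\delta_j$ is injective for $1\ls j\ls n-1$ and surjective for $2\ls j\ls n$. The long exact sequence gives
\[
H_j(X_\bullet\otimes R')=0\qquad\text{for }0<j<n.
\]

The natural surjection $R'\to S$ has a nonzero nilpotent kernel of finite length, supported at the origin. Let $(R,\m)$ be the completion of $R'$ at the origin. Then $\depth R=0$ and $R/H^0_\m(R)\cong K[[y_1,\dots,y_d]]$. The complex $X_\bullet\otimes R$ is an exact $n$-complex, and it agrees with $C^{\oplus a}$ on the punctured spectrum. So $M=H_0(X_\bullet\otimes R)$ is nonzero of finite length. The kernel of $X_n\otimes R$ also has finite length, and so it lies in $W_n\otimes\m$.

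Thus $X_\bullet\otimes R$ is the beginning of a minimal free resolution of $M$, and $r_i=a\kappa_i$ for $1\ls i\ls n+1$. The claim on the syzygies follows from \eqref{EqRank}. Finally, $M$ is not free and $\depth R=0$, so $\pd_R(M)=\infty$ by the Auslander-Buchsbaum formula.
\end{proof}

The parity hypothesis was used to make the $\rho_j$ positive. In the graded case there is an actual parity obstruction.

\begin{proposition}\label{PropParity}
Let $R$ be a finitely generated $\NN$-graded algebra over $R_0=K$ of odd dimension $d$, and let $M$ be a graded $R$-module of finite length. If $i$ is odd, then $\Omega_i(M)$ is zero or has infinite length.
\end{proposition}
\begin{proof}
Suppose that $\Omega=\Omega_{n+1}(M)$ is nonzero of finite length, with $n$ even. Then $R$ has a nonzero socle. Write $G_j=\bigoplus_lR(-l)^{\beta_{jl}}$, and set $f(t)=\sum_{j\ls n}\sum_l(-1)^j\beta_{jl}t^l$. The Hilbert series satisfy
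\[
f(t)H_R(t)=H_M(t)+H_\Omega(t).
\]
The right side is a Laurent polynomial that is positive on $(0,\infty)$. The only pole of the rational function $H_R$ on $(0,\infty)$ is at $t=1$, and it has order $d$. So the only positive zero of $f$ is $t=1$, and it has odd order. Hence $f$ has opposite signs near $0$ and near $\infty$.

By minimality, the lowest term of $f$ comes from $G_0$, so its coefficient is positive. For $j<n$, let $g$ be a basis element of $G_j$ of largest degree. If $G_{j+1}$ had no basis element of larger degree, the row of $\varphi_{j+1}$ indexed by $g$ would be zero. For $j=0$ this would give $M$ a free summand. For $j>0$, a nonzero socle element times $g$ would be a cycle that is not a boundary. Thus the largest degrees increase strictly, and the highest term of $f$ comes from $G_n$. Its coefficient is positive too, a contradiction.
\end{proof}

\section{Optimality of the bounds}\label{SecSharp}

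We now show that none of the three bounds in Theorem \ref{ThmPd} can be lowered. Let $K=\mathbb F_p$, so that all of the rings below are $F$-finite. When $\nu=1$, optimality only asks for a module of finite length and infinite projective dimension, and the residue field of a singular hypersurface is one. The other cases are covered by the next two results.

\begin{proposition}\label{PropSharp}
Let $t\in\{0,1,2\}$ and $d>t$, and let $m>d-t$ be even. There exist a complete local $K$-algebra $R$ of dimension $d$ and depth $t$, and an $R$-module $M$ of finite length and infinite projective dimension, such that $\beta^F_j(M,R)=0$ for the $d-t$ values $m-(d-t)\ls j\ls m-1$.
\end{proposition}
\begin{proof}
Theorem \ref{ThmSyz} gives a ring $R_0$ of dimension $d-t$ and depth zero, and a module $M$ of finite length and infinite projective dimension with $\lambda(\Omega_m(M))<\infty$. By Theorem \ref{ThmD}, we have $\beta_j^F(M,R_0)=0$ in the stated range.

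Let $R=R_0[[z_1,\dots,z_t]]$, with the $z_l$ acting on $M$ as zero. The minimal resolution of $M$ over $R$ is the tensor product of its minimal resolution $G_\bullet$ over $R_0$ with the Koszul complex on $z_1,\dots,z_t$. It is infinite, and its $q$-th Frobenius power has homology $H_j(G^{[q]}_\bullet)\otimes_KK[z_1,\dots,z_t]/(z_1^q,\dots,z_t^q)$. Hence $\beta^F_j(M,R)=\beta_j^F(M,R_0)$.
\end{proof}

Dao, Li and Miller showed that the Frobenius endomorphism need not be Tor-rigid over Gorenstein isolated singularities \cite{DLM}. The next result shows that such rings also have the longest runs of zeros that Theorem \ref{ThmPd} allows, starting at any position.

\begin{proposition}\label{PropGor}
Let $d\gs3$, and let $R$ be the completion of the $d$-th Veronese subring of $K[x_1,\dots,x_d]$, a Gorenstein isolated singularity of dimension $d$. For every $i\gs1$, there is an $R$-module $M$ of finite length and infinite projective dimension with $\beta^F_j(M,R)=0$ for $i\ls j\ls i+d-3$.
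\end{proposition}
\begin{proof}
Let $S=K[[x_1,\dots,x_d]]$, a maximal Cohen-Macaulay $R$-module of rank $d$. Since the Frobenius endomorphism of $S$ is flat, $\Tor_j^R(M,S)=0$ implies $H_j(G_\bullet^{[q]}\otimes S)=0$ for all $q$. By \eqref{EqAdd}, it then implies $\beta^F_j(M,R)=0$. So it suffices to find $M$ with $\Tor_j^R(M,S)=0$ in the stated range.

By \cite[Theorem 0.1]{ES}, every strictly increasing sequence of $d+1$ integers is the degree sequence of a pure resolution of a graded $K[x_1,\dots,x_d]$-module of finite length. Let $F_\bullet$ be such a resolution for
\[
0,\ d,\ 2d,\ \dots,\ (d-1)d,\ (d-1)d+1.
\]
Keeping the components of degree divisible by $d$, and completing, we get an exact sequence
\[
0\to L^{\oplus\rk F_d}\to G_{d-1}\to\dots\to G_0\to M\to0.
\]
Here $M$ has finite length, the $G_j$ are free over $R$, and $L\subseteq S$ is generated by the forms of degree $d-1$. The module $L$ is maximal Cohen-Macaulay of rank one and is not free, so $\pd_R(M)=\infty$. The complexes $G_\bullet\otimes_RS$ and $F_\bullet\otimes S$ agree in homological degrees at most $d-1$. Hence $\Tor^R_j(M,S)=0$ for $1\ls j\ls d-2$, which settles the case $i=1$.

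To pass from $i$ to $i+1$, choose a parameter ideal $\mathfrak a$ that annihilates $M$. Since $R/\mathfrak a$ is self-injective, there is an exact sequence $0\to M\to(R/\mathfrak a)^u\to M'\to0$. The middle term has finite projective dimension, and its higher Tor modules with $S$ vanish. So $M'$ has finite length and infinite projective dimension, and $\Tor_{j+1}^R(M',S)\cong\Tor^R_j(M,S)$ for $j\gs1$.
\end{proof}

The bound $d-1$ is therefore optimal both among rings of depth two and among rings of depth $d$. We have not determined whether it is optimal for each intermediate depth separately.

\end{document}
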